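# A short proof of the Bogopolski–Zastrow theorems on infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogopolski and Zastrow showed that equality in the fundamental group of Griffiths' space, and in the first homology groups of that space and of the Hawaiian earring, is always witnessed by finitely many word moves, applied in a prescribed order. We give a short elementary proof of all three theorems. For the fundamental group, we observe that an explicit sequence of deletion maps is eventually multiplicative. For homology, we use a single cancellation lemma, which follows from the fact that a path has at most two ends.

## 1. The theorem

### Words

A *word* over an alphabet $\Lambda$ is a map from a countable linearly ordered set of *positions* to $\Lambda\cup\Lambda^{-1}$ in which **every letter occurs only finitely often**. These are the restricted countable words of [BZ]. We write $U\equiv V$ if $U$ and $V$ agree up to an order isomorphism of positions. An *interval* is a convex set of positions, and a *subword* is the restriction of a word to an interval. Concatenation is written $UV$. The word $U^{-1}$ is obtained by reversing the order and inverting each letter.

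An *arch system* on a word is a set of disjoint pairs of positions, called arches, with two properties:

- the two ends of each arch carry inverse letters;
- every position between the ends of an arch is paired with another position between them.

A word is *reduced* if it has no nonempty arch system. Subwords of reduced words are reduced. A word is *tame* if it is a finite concatenation of reduced words.

We take for granted the standard construction of the group of reduced words ([E1, Theorem 1.4], [CC1, Theorem 3.9]). Deleting the positions of a maximal arch system from $U$ gives a reduced word $\operatorname{red}U$, independent of the system chosen. The reduced words form a group $\mathcal W(\Lambda)$ under $u\cdot v=\operatorname{red}(uv)$, and
$$\operatorname{red}(UV)=\operatorname{red}U\cdot\operatorname{red}V,\qquad \operatorname{red}(U^{-1})=(\operatorname{red}U)^{-1}.$$

Products have the same form as in a free group [E1, Corollary 1.7]: for reduced $u,v$ there are words $a,x,b$ with
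$$u\equiv ax,\qquad v\equiv x^{-1}b,\qquad u\cdot v\equiv ab. \tag{1}$$
To see this, take a maximal arch system on $uv$. Since $u$ and $v$ are reduced, every arch joins $u$ to $v$. The arches are therefore nested, and their ends fill a final segment of $u$ and an initial segment of $v$.

Applying (1) repeatedly to the first two factors of a tame word gives:
$$\text{a tame word }U\text{ becomes }\operatorname{red}U\text{ after finitely many cancellations }AXX^{-1}B\to AB. \tag{2}$$

### The groups

Let $P=\{p_1,p_2,\dots\}$ and $Q=\{q_1,q_2,\dots\}$ be disjoint alphabets. A word is *pure* if it contains only $p$-letters or only $q$-letters. Put $G=\mathcal W(P\cup Q)$, and let $N$ be the normal closure in $G$ of the pure reduced words.

Let $Z$ be the Hawaiian earring. Let $Y$ be Griffiths' space, the union of two cones over $Z$ joined at the base points of the earrings. Words represent homotopy classes through the classical isomorphisms
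$$\pi_1(Z)\cong\mathcal W(P),\qquad \pi_1(Y)\cong G/N$$
of [MM] and [G]. The groups $H_1(Z)$ and $H_1(Y)$ are the abelianizations.

### Statement

Consider the following moves, each of which takes tame words to tame words:

- **(i)** $AXB\to AB$, where $X$ is pure;
- **(ii)** $AXBX^{-1}C\to ABC$;
- **(iii)** $AXX'B\to AX'XB$.

**Theorem** (Bogopolski–Zastrow [BZ, Theorems 8.1, 8.2, 8.3]).

**(A)** *Two reduced words over $P\cup Q$ represent the same element of $\pi_1(Y)$ if and only if each can be carried to the same reduced word by finitely many moves* (i) *followed by one reduction.*

**(B)** *They represent the same element of $H_1(Y)$ if and only if each can be carried to the same tame word by finitely many moves* (i), *then finitely many moves* (ii), *and then finitely many moves* (iii).

**(C)** *Two reduced words over $P$ represent the same element of $H_1(Z)$ if and only if each can be carried to the same tame word by finitely many moves* (ii) *and then finitely many moves* (iii).

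The "if" directions are immediate. Move (i) preserves the class of $\operatorname{red}U$ modulo $N$, and moves (ii) and (iii) preserve its class in the abelianization. Sections 3–5 prove the converses.

## 2. Earlier proofs and what is new

The proof in [BZ, §§4–8] builds a band complex from a relation between the two words and embeds it in a surface. It bounds the number of homotopy classes of disjoint curves by induction on the genus and the number of boundary components. It then removes parallel classes of leaves according to a list of cases. The authors note that (C) can also be deduced from a theorem of Cannon and Conner [CC2, Theorem 6.1], and conversely.

A shorter route to the homological statements goes through Eda's normal form: a reduced word in the commutator subgroup splits into finitely many subwords matched in inverse pairs. This goes back to [E1, Lemma 4.11]. As Eda and Fischer report [EF, §4], the proof there has a gap, which is addressed in [E2]. They also extend the normal form to $H_1(Y)$, and theirs is the simplest earlier argument I know. It is a recursive rewriting procedure, with a separate construction and a non-overlap lemma for the case in which a factor cancels against its own partner. A step can increase the number of factors, so a further case analysis is needed to show that a lexicographic complexity eventually drops. It does not address (A).

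The theorem is not new. The contribution of this paper consists of two arguments.

1. **A direct proof of (A), with explicit moves** (Section 3). Delete every maximal pure subword that contains a letter of index at most $n$. For all large $n$, two words that are equal in $\pi_1(Y)$ then have the same reduced form. This sharpens (A), needs no analysis of leaves, and also reduces (B) to (C).

2. **A proof of the normal form without a rewriting procedure** (Section 4). All the necessary subdivisions are made at once. There is no surface, no complexity function, no termination argument and no special case for overlaps.

Several ingredients have precedents. Following two pairings alternately is how leaves are defined in [BZ]. Following the orbits of the break points is borrowed from the classical proof that a first-return map of an interval exchange is again an interval exchange [CFS, Chapter 5]. The decomposition into maximal pure subwords is used by Corson [C] for other purposes. The proofs below rely only on Section 1.

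## 3. The fundamental group: proof of (A)

A *run* of a word over $P\cup Q$ is a maximal nonempty interval carrying a pure subword. The runs partition the positions. Let $D_n(U)$ be the word obtained from $U$ by deleting every run that contains a letter $p_j^{\pm1}$ or $q_j^{\pm1}$ with $j\le n$. There are only finitely many such runs, so $D_n(U)$ is obtained from $U$ by finitely many moves (i).

Clearly $D_n(U^{-1})\equiv D_n(U)^{-1}$. Moreover, for fixed $U$ and $V$,
$$D_n(UV)\equiv D_n(U)\,D_n(V)\quad\text{for all large }n. \tag{3}$$
Indeed, the runs of $UV$ are those of $U$ and those of $V$, except that a last run of $U$ may merge with a first run of $V$. If this happens, take $n$ so large that both of these runs are deleted.

Put $d_n(u)=\operatorname{red}D_n(u)$. Let $G^*$ be the group of sequences in $G$, where two sequences are identified if they agree from some index on.

**Proposition 1.** *The map $\delta\colon G\to G^*$, $u\mapsto(d_n(u))_n$, is a homomorphism, and it is trivial on $N$.*

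*Proof.* Write $u\equiv ax$, $v\equiv x^{-1}b$ and $u\cdot v\equiv ab$ as in (1). By (3), for all large $n$,
$$D_n(u)D_n(v)\equiv D_n(a)\,D_n(x)\,D_n(x)^{-1}D_n(b),\qquad D_n(u\cdot v)\equiv D_n(a)\,D_n(b).$$
These two words have the same reduced form, so $\delta$ is a homomorphism. If $u$ is pure, then $D_n(u)$ is empty for all large $n$. Hence the kernel of $\delta$ contains $N$. ∎

*Proof of (A).* If $u$ and $v$ agree modulo $N$, then $\delta(u)=\delta(v)$. That is, $\operatorname{red}D_n(u)\equiv\operatorname{red}D_n(v)$ for all large $n$. ∎

## 4. The cancellation lemma

Call a word *paired* if it can be written as $U_1U_2\cdots U_{2k}$, with $k\ge0$, so that the factors are matched in $k$ pairs, each consisting of two mutually inverse words.

**Lemma 2.** *If $AXX^{-1}B$ is paired, then so is $AB$.*

*Proof.* Write $AXX^{-1}B\equiv U_1\cdots U_{2k}$ as in the definition. We may assume that $X$ and all the $U_j$ are nonempty. We use the names of these subwords also for the intervals they occupy.

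Let $\sigma$ be the involution of the positions that exchanges each $U_j$ with its partner. Let $\tau$ be the involution of the positions of $XX^{-1}$ that exchanges $X$ with $X^{-1}$. On each of the exchanged intervals, these maps reverse the order and invert the letters.

A *cut* is a partition of all the positions into an initial and a final segment. It is *inside* an interval if both segments meet that interval. Thus $\sigma$ also acts as an involution on the cuts inside the $U_j$, and $\tau$ acts as an involution on the cuts inside $X$ or $X^{-1}$. Let $S$ be the finite set of cuts at the ends of $U_1,\dots,U_{2k},X,X^{-1}$.

*Step 1: mark cuts.* Form a graph on the set of cuts by joining $c$ to $\sigma c$ and to $\tau c$ whenever these are defined. Here and below, double edges are allowed. *Mark* every cut whose component meets $S$.

All degrees are at most 2, so each component is a cycle or a path, possibly infinite. A cut inside $A$ or $B$ has no $\tau$-edge, so it is an end of a path. Therefore at most $2|S|$ marked cuts lie inside $A$ or $B$.

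*Step 2: subdivide.* Put two positions in the same *block* if no marked cut separates them. The blocks are nonempty intervals that partition the positions. Since the cuts in $S$ are marked, each block lies in one $U_j$ and in one of $A,X,X^{-1},B$. By Step 1, $A$ and $B$ consist of finitely many blocks.

The set of marked cuts is closed under $\sigma$ and $\tau$. Hence $\sigma$ permutes the blocks, and $\tau$ permutes the blocks in $XX^{-1}$. Each of them sends a block to a different block, which carries the inverse word.

*Step 3: match blocks.* Form a graph on the set of blocks by joining $J$ to $\sigma J$ and, when it is defined, to $\tau J$. Blocks in $XX^{-1}$ have degree 2, and blocks in $A$ or $B$ have degree 1.

The blocks in one component are disjoint and carry the same nonempty word up to inversion. Since every letter occurs only finitely often, each component is finite. So a component that contains a block of $A$ or $B$ is a finite path containing exactly two such blocks, namely its ends. Its edges alternate $\sigma,\tau,\dots,\sigma$. Their number is odd, so the two ends carry mutually inverse words.

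This matches the finitely many blocks of $AB$ in inverse pairs. ∎

**Corollary 3** (Eda's normal form). *Every element of the commutator subgroup of $\mathcal W(\Lambda)$ is a paired word.*

*Proof.* Such an element is the reduced form of a concatenation $s_1^{-1}t_1^{-1}s_1t_1\cdots s_m^{-1}t_m^{-1}s_mt_m$ of reduced words. This concatenation is tame and paired. Apply (2) and Lemma 2. ∎

## 5. The homology groups: proofs of (C) and (B)

*Proof of (C), over any alphabet $\Lambda$.* Suppose that $u,v\in\mathcal W(\Lambda)$ have the same image in the abelianization. Applying (1) to $u$ and $v^{-1}$, we can write
$$u\equiv ax,\qquad v\equiv bx,\qquad u\cdot v^{-1}\equiv ab^{-1}.$$
By Corollary 3, the word $ab^{-1}$ is paired. If the cut between $a$ and $b^{-1}$ is inside a factor, split that factor there and split its partner correspondingly. Now every factor lies in $a$ or in $b^{-1}$. This gives a factorization of $a$ and, by inversion, one of $b$.

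Use moves (ii) to delete from $u$ each pair with both members in $a$, and from $v$ each pair with both members in $b$. Every remaining factor of $a$ is matched with a remaining factor of $b$ that carries the same word. So the resulting words are
$$c_1c_2\cdots c_r\,x\qquad\text{and}\qquad c_{\pi(1)}c_{\pi(2)}\cdots c_{\pi(r)}\,x$$
for some permutation $\pi$. Since $\pi$ is a product of adjacent transpositions, finitely many moves (iii) make them equal. ∎

*Proof of (B).* Suppose that $u,v\in G$ represent the same element of $H_1(Y)$. Then
$$u=\eta\cdot v\cdot[s_1,t_1]\cdots[s_m,t_m]$$
for some $\eta\in N$ and $s_j,t_j\in G$. Applying $\delta$, we find an $n$ such that
$$d_n(u)=d_n(v)\cdot[d_n(s_1),d_n(t_1)]\cdots[d_n(s_m),d_n(t_m)].$$
Thus $d_n(u)$ and $d_n(v)$ have the same image in the abelianization of $G$.

Finitely many moves (i) carry $u$ and $v$ to the tame words $D_n(u)$ and $D_n(v)$. By (2), finitely many moves (ii) carry these to $d_n(u)$ and $d_n(v)$. By (C) over the alphabet $P\cup Q$, finitely many further moves (ii), followed by finitely many moves (iii), carry these to the same tame word. The moves occur in the required order. ∎

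This completes the proof of the theorem.

## 6. Remarks

**The kernel of $\delta$.** Since $d_n(u)$ is congruent to $u$ modulo $N$, the kernel of $\delta$ is exactly $N$. So $\delta$ embeds $\pi_1(Y)$ in $G^*$, and the tail of the sequence $(d_n(u))_n$ is a complete invariant of the class of $u$.

**The Eda–Fischer normal form.** Lemma 2 remains true if finitely many unmatched pure factors are allowed in the definition of "paired". Define $\sigma$ only on the matched factors, and carry out Steps 1 and 2 as before. In Step 3, a component containing a block of an unmatched factor consists of pure blocks, which we leave unmatched. The other components are treated as before. As in Corollary 3, every reduced word that is trivial in $H_1(Y)$ therefore splits into finitely many factors, some pure and the rest matched in inverse pairs. This is the normal form of [EF, §4].

**Finite occurrence of letters is needed.** If letters could repeat infinitely often, Lemma 2 would fail. For a letter $p$ and $X\equiv ppp\cdots$, the word $pXX^{-1}\equiv XX^{-1}$ would be paired, but $p$ is not.

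## References

[BZ] O. Bogopolski and A. Zastrow, *The word problem for some uncountable groups given by countable words*, Topology Appl. 159 (2012), 569–586. Numbering follows arXiv:1103.0725.

[CC1] J. W. Cannon and G. R. Conner, *The combinatorial structure of the Hawaiian earring group*, Topology Appl. 106 (2000), 225–271.

[CC2] J. W. Cannon and G. R. Conner, *On the fundamental groups of one-dimensional spaces*, Topology Appl. 153 (2006), 2648–2672. Cited as described in [BZ].

[CFS] I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, *Ergodic Theory*, Springer, 1982.

[C] S. M. Corson, *The Griffiths double cone group is isomorphic to the triple*, arXiv:2012.06794.

[E1] K. Eda, *Free σ-products and noncommutatively slender groups*, J. Algebra 148 (1992), 243–263.

[E2] K. Eda, *Singular homology groups of one-dimensional Peano continua*, Fund. Math. 232 (2016), 99–115. Cited as described in [EF].

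[EF] K. Eda and H. Fischer, *Cotorsion-free groups from a topological viewpoint*, arXiv:1409.0567, version dated 30 August 2014.

[G] H. B. Griffiths, *The fundamental group of two spaces with a common point*, Quart. J. Math. Oxford (2) 5 (1954), 175–190.

[MM] J. W. Morgan and I. Morrison, *A van Kampen theorem for weak joins*, Proc. London Math. Soc. (3) 53 (1986), 562–576.
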